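\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title{Optimal $C^{1,1}$ regularity for the Monge--Amp\`ere two membranes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that strictly convex solutions of the two membranes problem for the Monge--Amp\`ere operator are $C^{1,1}$ in every dimension. We also classify the blow-ups at free boundary points and prove that they are unique.
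\end{abstract}

\maketitle

\section{Introduction}
The \emph{two membranes problem}, which goes back to Vergara-Caffarelli \cite{VC}, concerns two graphs that are pressed together and cannot cross. Each solves its own elliptic equation where they are apart, and they share the total load where they touch. The Hessians jump across the boundary of the contact set, so $C^{1,1}$ is the best possible regularity.

For operators of divergence form, this regularity was obtained by Silvestre \cite{Sil}. It was extended to more membranes by Savin--Yu \cite{SY} for the Laplacian and by Wang--Zhou \cite{WZ} for quasilinear operators. In these cases the linearized operators of two membranes agree at contact points, and the contact force can be removed by adding the equations.

For a fully nonlinear operator, the linearization depends on the Hessian, and the two Hessians differ by a quantity of order one. The membranes therefore behave as if they obeyed different operators, a difficulty pointed out by Caffarelli--De Silva--Savin \cite{CDS}. Caffarelli--Duque--Vivas \cite{CDV} proved $C^{1,1}$ regularity for the pair of Pucci operators, whose special form bounds the Hessian on the contact set directly. For the Monge--Amp\`ere operator, Lee \cite{Lee} treated one membrane and a given smooth obstacle. When the obstacle is a second membrane, both right hand sides jump across an unknown set. The general theory then gives only $C^{1,\sigma}$ and $W^{2,1+\eps}$ regularity \cite{C3,DF,DFS}, and for bounded right hand sides this is all one can expect \cite{Wang}. To our knowledge, nothing better was known for this problem.

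In this paper, we obtain the optimal regularity for the Monge--Amp\`ere operator in all dimensions, together with a description of the free boundary.

\subsection{Notations and main results}
Let $n\ge2$ and $\lambda,\gamma\in(0,1)$. Let $U\subset\R^n$ be open and convex, and let $f,g\in C^\gamma(\overline U)$ satisfy
\begin{equation}\label{eq:fg}
\lambda\le f,\qquad f+\lambda\le g\le\lambda^{-1}.
\end{equation}
We write $M\varphi$ for the Monge--Amp\`ere measure of a convex function $\varphi$. A \emph{solution} is a pair of convex functions $u\le v$ on $U$ such that
\begin{equation}\label{eq:main}
Mu+Mv=f+g\ \text{ in }U,\qquad Mu\ge f\ \text{ in }U,\qquad Mu=f\ \text{ in }\{u<v\}.
\end{equation}
The \emph{contact set} is $\Lambda=\{u=v\}$, and the \emph{free boundary} is $\Gamma=U\cap\partial\Lambda$.

\begin{theorem}\label{thm:main}
Let $(u,v)$ be a solution with $u$ and $v$ strictly convex. Then $u,v\in C^{1,1}_{loc}(U)$. For $U'\Subset U''\Subset U$, the $C^{1,1}(U')$ norms depend only on $n,\lambda,\gamma,U',U''$, the H\"older norms of $f,g$, and the sup norms and moduli of strict convexity of $u,v$ in $U''$.
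\end{theorem}

Given constants $a<b$, we always write
\[
\bar a=\tfrac12(a+b),\qquad m=\tfrac12(b-a).
\]
A \emph{quadratic pair} is $(\frac12Px\cdot x,\frac12Qx\cdot x)$, where $P,Q$ are positive definite, $\det P=a$ and $\det Q=b$. A \emph{half-space pair} is $K=(K^-,K^+)$ with
\begin{equation}\label{eq:half}
K^\pm=H\pm\tfrac m2(\ell^+)^2,\qquad \det D^2H=\bar a,\qquad \cof(D^2H)\nabla\ell\cdot\nabla\ell=1,
\end{equation}
where $H$ is a convex quadratic polynomial and $\ell$ is affine. It is a solution for $f=a$ and $g=b$.

\begin{theorem}\label{thm:fb}
In the setting of Theorem \ref{thm:main}, let $x_0\in\Gamma$, $a=f(x_0)$ and $b=g(x_0)$. Subtract from $u$ and $v$ their common tangent plane at $x_0$. Then $r^{-2}(u,v)(x_0+rx)$ converges locally uniformly as $r\to0$. The limit is either a homogeneous half-space pair or a quadratic pair with $P\le Q$. In the first case, $\Gamma$ is a $C^{1,\sigma}$ hypersurface near $x_0$ for some $\sigma>0$.
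\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Half-space pairs are not $C^2$, so Theorem \ref{thm:main} is sharp. Strict convexity cannot be dropped for $n\ge3$, since one may take $u=v$ to be Pogorelov's singular solution.
\item The theorems also cover prescribed Gauss curvature. Indeed, $\nabla u=\nabla v$ on $\Lambda$, so that problem is \eqref{eq:main} with densities $f(1+|\nabla u|^2)^{\frac{n+2}2}$ and $g(1+|\nabla v|^2)^{\frac{n+2}2}$. These are locally H\"older and satisfy \eqref{eq:fg} near each contact point.
\item The inequality $f<g$ says that the membranes are pressed together; a strict sign is also assumed in \cite{Sil}. We do not treat the case where $g-f$ vanishes somewhere, nor more than two membranes.
\end{enumerate}
\end{remark}

\subsection{Background from the Dirichlet problem}
Solutions arise from the usual penalization. Let $U$ be bounded and $h\ge0$ a constant. Let $\beta_\delta:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[0,\infty)$. Schauder's fixed point theorem gives convex functions with $u=0$ and $v=h$ on $\partial U$ and
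\[
Mu=f+\tfrac{g-f}2\beta_\delta(u-v),\qquad Mv=g-\tfrac{g-f}2\beta_\delta(u-v).
\]
The right hand sides agree on $\{u>v\}$, so this set is empty by the comparison principle. As $\delta\to0$, a subsequence converges to a solution of \eqref{eq:main}, which is strictly convex by \cite{C1}.

\subsection{Idea of the proof}
The problem is affine invariant, so the task is to bound the eccentricity of the sections of $u$ at a free boundary point.

We first prove a monotonicity formula in the spirit of Weiss \cite{Weiss}. For a single solution of the Monge--Amp\`ere equation, such formulas were found by Yuan \cite{Yuan} and Collins--Tong \cite{CT}, using the geometry of \cite{KMW}; see \cite{JMSTX} for a different one. Their defining function is $x\cdot\nabla u$. It agrees with $x\cdot\nabla v$ on the contact set, and for this reason the contact force cancels when the formulas for $u$ and $v$ are added. It follows that $(u,v)$ is almost homogeneous at all but boundedly many scales.

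The same cancellation forces equality in the Brascamp--Lieb inequality in $n-1$ directions, which classifies the homogeneous solutions. Spectral gap inequalities have been used in a similar way for single convex bodies in \cite{IM}.

It remains to bound the change of shape over a long range of almost homogeneous scales. Near quadratic pairs, this change is controlled by the density of the contact set. We show that $\tr(P^{-1}Q)$ decreases by a multiple of that density, so it plays the role of Monneau's functional \cite{Mon}. Near half-space pairs, we improve the approximation by compactness, as in \cite{DS}. In both cases we linearize through the change of variables formula, as Goldman--Otto \cite{GO} do in optimal transport. This requires no a priori bound on the Hessian.

\subsection{Outline}
Section \ref{sec:prelim} collects basic facts. Section \ref{sec:hom} contains the monotonicity formula and the classification. Sections \ref{sec:quad} and \ref{sec:half} treat solutions near quadratic pairs and near half-space pairs. The two theorems are proved in Section \ref{sec:final}.

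\section{Preliminary}\label{sec:prelim}
From now on, all solutions are strictly convex. Constants $c,C,\sigma>0$ depend only on $n,\lambda,\gamma$ unless stated otherwise, and may change from line to line.

\subsection{The equations}
For a convex function $\varphi$, write $d_\varphi=\det D^2\varphi$. By \eqref{eq:main}, the measures $Mu$ and $Mv$ are absolutely continuous, so their densities are $d_u$ and $d_v$. At almost every point of $\Lambda$, the second order expansions of $u$ and $v$ agree. With $\chi=1_\Lambda$, we get
\begin{equation}\label{eq:dens}
d_u=f+\tfrac{g-f}2\chi,\qquad d_v=g-\tfrac{g-f}2\chi\quad\text{a.e.}
\end{equation}
Consequently, for any expression $G_\varphi=G(x,\varphi,\nabla\varphi,D^2\varphi)$,
\begin{equation}\label{eq:sum}
d_uG_u+d_vG_v=fG_u+gG_v\quad\text{a.e.}
\end{equation}
The conditions \eqref{eq:main} are preserved under locally uniform convergence of $u,v,f,g$.

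We use the following results of Caffarelli \cite{C1,C2,C3} and De Philippis--Figalli \cite{DF}; see \cite[Chapter 4]{Fig}. Suppose that $\varphi\ge\varphi(0)=0$ is convex, that $\lambda\le M\varphi\le\lambda^{-1}$, and that $\{\varphi<1\}$ is compactly contained in the domain.
\begin{enumerate}[(A)]
\item For $t\le1$ there is $T\in SL(n)$ with $T(B_{c\sqrt t})\subset\{\varphi<t\}\subset T(B_{C\sqrt t})$. Moreover, $\frac12\{\varphi<t\}\subset\{\varphi<t/2\}\subset(1-c)\{\varphi<t\}$.
\item On a compact subset of $\{\varphi<1\}$, the function $\varphi$ has a modulus of strict convexity and belongs to $C^{1,\sigma}\cap W^{2,1}$. The bounds depend only on $n,\lambda$, the diameter of $\{\varphi<1\}$ and the distance to its boundary. On balls where $d_\varphi$ is $C^\gamma$, there are also interior $C^{2,\gamma}$ estimates.
\end{enumerate}
In particular, $\nabla\varphi$ is a homeomorphism that sends $d_\varphi\,dx$ to Lebesgue measure. The Legendre transform $\varphi^*$ is also $C^1\cap W^{2,1}_{loc}$, and $D^2\varphi^*(\nabla\varphi)=(D^2\varphi)^{-1}$ a.e.

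\begin{lemma}\label{lem:nondeg}
Let $y\in\overline{\{u<v\}}$ and $B_r(y)\Subset U$, and let $\ell_y$ be the tangent plane of $u$ at $y$. Then
\[
\max_{\partial B_r(y)}(v-u)\ge c\min_{\partial B_r(y)}(u-\ell_y).
\]
Hence, if solutions $(u_j,v_j)$ converge locally uniformly in an open set to a strictly convex pair with $u=v$, then $u_j=v_j$ on each compact subset for large $j$.
\end{lemma}
\begin{proof}
By continuity we may assume $u(y)<v(y)$. Define $c$ by $(1+c)^n=1+\lambda^2$. Then $Mv\ge M((1+c)u)$ in $D=B_r(y)\cap\{u<v\}$. By the comparison principle, $v-u-c(u-\ell_y)$ attains its maximum over $\overline D$ on $\partial D$. This function is positive at $y$ and nonpositive on $\Lambda$, so it is positive somewhere on $\partial B_r(y)$. The second statement follows.
\end{proof}

\subsection{Rescalings}
\begin{definition}
A solution is \emph{normalized} if $0\in\Gamma$, $u(0)=0$, $\nabla u(0)=0$, the section $S_1=\{u<1\}$ is compactly contained in $U$, $B_c\subset S_1\subset B_C$ with the constants of (A), and $[f]_{C^\gamma}+[g]_{C^\gamma}\le1$ in $S_1$.
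\end{definition}
For a normalized solution we put $a=f(0)$, $b=g(0)$ and $S_t=\{u<t\}$. We take $T_t$ as in (A), with $T_1=I$, and set
\[
(u_t,v_t)(x)=t^{-1}(u,v)(\sqrt t\,T_tx).
\]
This is again a solution. Since $S_s\subset S_t$, we have
\begin{equation}\label{eq:T}
\|T_t^{-1}T_s\|\le C\sqrt{t/s}\qquad(s\le t\le1).
\end{equation}
By (A), $\operatorname{diam}S_t\le Ct^\sigma$. Hence the densities of $(u_t,v_t)$ have H\"older seminorm at most $Ct^\sigma$.

\begin{lemma}\label{lem:compact}
We have $B_c\subset\{v_t<1\}\subset\{u_t<1\}\subset B_C$. Given any sequence of normalized solutions and $t_j\to0$, a subsequence of the rescalings converges in $C^1_{loc}(\R^n)$. The limit is a strictly convex solution with constant densities and $0\in\Gamma$.
\end{lemma}
\begin{proof}
By (A) applied to $v$, the set $\{v_t<1\}$ contains a centered ellipsoid of volume at least $c$. This ellipsoid lies in $\{u_t<1\}\subset B_C$, so all its axes are at least $c$. By (A) again, for each $i\ge0$ and $t\le2^{-i}$, the sets $\{u_t<2^i\}$ and $\{v_t<2^i\}$ lie between $B_{c(1-c)^{-i}}$ and $B_{2^iC}$. Now use (B) and Lemma \ref{lem:nondeg}.
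\end{proof}

\section{Homogeneity at most scales}\label{sec:hom}
In this section we show that a normalized solution is close to a quadratic pair or a half-space pair at all but boundedly many scales. Fix a smooth function $\zeta$ on $[0,\infty)$ with $\zeta'<0$ on $[0,1)$, $\zeta=0$ on $[1,\infty)$ and $\int\zeta(|x|^2)\,dx=1$.

\subsection{A monotonicity formula}
For $\varphi\in\{u,v\}$, write $A=D^2\varphi$ and $p=\nabla\varphi$, and define
\[
q_\varphi=x\cdot p,\qquad \cR_\varphi=A^{-1}(Ax-p)\cdot(Ax-p).
\]
By convexity, $\varphi(x)\le q_\varphi(x)\le\varphi(2x)$.

\begin{proposition}\label{prop:mono}
Every normalized solution satisfies
\[
\sum_{\varphi=u,v}\int_{\{0<q_\varphi<1/2\}}\frac{\cR_\varphi}{q_\varphi^{\,n/2+1}}\,dx\le C.
\]
\end{proposition}
\begin{proof}
Let $t<1$. Write $q=q_\varphi$, and evaluate $\zeta$ and $\zeta'$ at $q/t$. Both are supported in $\overline{S_t}$. Put
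\[
G_\varphi=n\zeta+t^{-1}\zeta'\,(q+Ax\cdot x),\qquad G^*_\varphi=n\zeta+t^{-1}\zeta'\,(q+A^{-1}p\cdot p).
\]
Then $G_\varphi=\dv_x(\zeta x)$. Regarding $q=p\cdot\nabla\varphi^*(p)$ as a function of $p$, we also have $G_\varphi^*=\dv_p(\zeta p)$. Since $\varphi$ and $\varphi^*$ are $C^1\cap W^{2,1}_{loc}$,
\[
\int G_\varphi\,dx=0,\qquad\int G^*_\varphi\,d_\varphi\,dx=0.
\]
As $\zeta'\le0$, the first identity gives $\int|G_\varphi|\le2n\int\zeta\le Ct^{n/2}$. By \eqref{eq:sum},
\[
\sum_\varphi\int G_\varphi d_\varphi=\int(f-a)G_u+\int(g-b)G_v=O(t^{n/2+\sigma}).
\]
Note that $G_\varphi+G_\varphi^*=2n\zeta+t^{-1}\zeta'(4q+\cR_\varphi)$. Therefore the function
\[
\Theta(t)=t^{-n/2}\sum_\varphi\int\zeta(q_\varphi/t)\,d_\varphi\,dx
\]
satisfies
\[
4t\,\Theta'(t)=t^{-n/2-1}\sum_\varphi\int\zeta'(q_\varphi/t)\,\cR_\varphi\,d_\varphi\,dx+O(t^\sigma).
\]
We have $0\le\Theta\le C$ by (A). Integrate against $dt/t$ and use that
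\[
\int_0^1t^{-n/2-2}|\zeta'(q/t)|\,dt\ge c\,q^{-n/2-1}\qquad\text{for }0<q<1/2.\qedhere
\]
\end{proof}

\subsection{Homogeneous solutions}
\begin{proposition}\label{prop:cones}
Let $(u,v)$ be a solution on $\R^n$ that is homogeneous of degree two, with constant densities $a<b$ and $0\in\Gamma$. Then it is a quadratic pair or a half-space pair.
\end{proposition}
\begin{proof}
Let $\nu_\varphi=d_\varphi e^{-\varphi}dx$ and $z\in\R^n$. Integration by parts gives
\[
\int\nabla\varphi\,e^{-\varphi}dx=0,\qquad\int(\varphi_{zz}-\varphi_z^2)\,e^{-\varphi}dx=0\qquad(\varphi=u,v).
\]
By \eqref{eq:sum}, it follows that
\[
\int\nabla u\,d\nu_u+\int\nabla v\,d\nu_v=0,\qquad\sum_\varphi\int(\varphi_{zz}-\varphi_z^2)\,d\nu_\varphi=0.
\]
Take $z$ orthogonal to $\int\nabla u\,d\nu_u$. Then $u_z$ and $v_z$ have mean zero for $\nu_u$ and $\nu_v$, respectively. By Lemma \ref{lem:BL}, both terms of the last sum are nonnegative. So both vanish, and $u_z,v_z$ are linear by the same lemma.

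After a rotation, this holds for $z=e_1,\dots,e_{n-1}$. Hence $u$ is a quadratic form plus a multiple of $(x_n^+)^2$, and so is $v$. On each of the half-spaces $\{\pm x_n>0\}$, either $u\equiv v$ or $\Lambda$ has measure zero. The first alternative cannot hold on both sides, since $0\in\Gamma$. Now use \eqref{eq:dens} and
\[
\det(P+s\,e_n\otimes e_n)=\det P+s\,(\cof P)_{nn}.
\]
If the first alternative holds on neither side, we get a quadratic pair. If it holds on exactly one side, we get \eqref{eq:half}.
\end{proof}

Fix $\tau\in(0,1)$ and put $t_k=\tau^k$. The coordinates in which $(u,v)$ becomes $(u_{t_k},v_{t_k})$ will be called \emph{frame $k$}. We call $k$ \emph{$\eta$-quadratic} if $(u_{t_k},v_{t_k})$ is $\eta$-close in $C^1(B_{1/\eta})$ to a quadratic pair for $a,b$ whose Hessians lie between $C_0^{-1}I$ and $C_0I$. We call $k$ \emph{$\eta$-flat} if the same holds with a homogeneous half-space pair.

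\begin{proposition}\label{prop:good}
There is $C_0=C_0(n,\lambda)$ with the following property. For all $\tau$ and $\eta$ there is $N=N(n,\lambda,\gamma,\tau,\eta)$ such that, for every normalized solution, all but $N$ of the integers $k\ge0$ are $\eta$-quadratic or $\eta$-flat.
\end{proposition}
\begin{proof}
For $L>2$, let $I_k(L)$ be the sum in Proposition \ref{prop:mono} with the integrals taken over $\{t_k/L<q_\varphi<Lt_k\}$. These sets have bounded overlap. Hence $t_k<L^{-2}$ and $I_k(L)<1/L$ for all but $C(\tau,L)$ values of $k$. It suffices to show that such $k$ are $\eta$-quadratic or $\eta$-flat when $L$ is large.

If not, take counterexamples with $L\to\infty$ and pass to a limit by Lemma \ref{lem:compact}. The integrals $I_k(L)$ are invariant under rescaling, and $|Ax-p|^2\le\cR_\varphi\tr A$. So along the rescaled sequence, for each compact $Z\subset\R^n\setminus\{0\}$,
\[
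\int_Z|\nabla(x\cdot\nabla\varphi-2\varphi)|=\int_Z|Ax-p|\le\Big(\int_Z\Delta\varphi\Big)^{1/2}\Big(\int_Z\cR_\varphi\Big)^{1/2}\to0.
\]
Thus $x\cdot\nabla\varphi-2\varphi$ is constant in the limit, and it vanishes at the origin. The limit is therefore homogeneous, and Proposition \ref{prop:cones} applies. Its Hessians are bounded above and below by Lemma \ref{lem:compact}. Multiplying $P,Q$, or $H,\ell$, by factors tending to $1$ adjusts the limit to the values $a,b$ along the sequence. This is a contradiction.
\end{proof}

\section{Estimates near quadratic pairs}\label{sec:quad}
This section shows that the sections change shape by a bounded amount over any run of $\eta$-quadratic scales, however long. For a positive definite matrix $P$, write $\cL_P\varphi=\tr(\cof P\,D^2\varphi)$.

\subsection{Linearization}
\begin{lemma}\label{lem:lin}
Let $P$ satisfy $(2C_0)^{-1}I\le P\le2C_0I$, and let $E$ be a centered ellipsoid with $B_c\subset E\subset B_C$. Let $\varphi$ be strictly convex with $\lambda\le M\varphi\le\lambda^{-1}$ in $E$. For an affine function $\ell$, put
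\[
\tilde\varphi=\varphi-\tfrac12Px\cdot x-\ell,\qquad h=d_\varphi-\det P,\qquad \eps=\|\tilde\varphi\|_{L^1(E)}+\|h\|_{L^1(E)}.
\]
If $\|\tilde\varphi\|_{C^1(E)}\le\delta\le c$, then
\begin{gather}
\Big|\int(\cL_P\tilde\varphi-h)\,\xi\Big|\le C\delta\eps\|\xi\|_{C^2}\qquad\text{for all }\xi\in C^2_c(\tfrac12E),\label{eq:lin1}\\
\|\cL_P\tilde\varphi\|_{L^1(\frac14E)}\le C(\|h\|_{L^1(E)}+\delta\eps).\label{eq:lin2}
\end{gather}
\end{lemma}
\begin{proof}
The arithmetic-geometric mean inequality gives $\cL_P\tilde\varphi\ge-C|h|$, so
\begin{equation}\label{eq:abs}
|\cL_P\tilde\varphi|\le\cL_P\tilde\varphi+C|h|.
\end{equation}
Integrating against a cutoff gives $\|\cL_P\tilde\varphi\|_{L^1(\frac78E)}\le C\eps$. Let $\omega\in C_c^\infty(\frac78E)$ be a cutoff equal to $1$ on $\frac34E$. Then
\[
c\int_{\frac34E}|\nabla\tilde\varphi|^2\le\int\tfrac12\tilde\varphi^2\cL_P\omega-\omega\tilde\varphi\,\cL_P\tilde\varphi\le C\delta\eps.
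\]
The map $y(x)=P^{-1}\nabla(\varphi-\ell)=x+P^{-1}\nabla\tilde\varphi$ is $C\delta$-close to the identity and sends $d_\varphi\,dx$ to $\det P\,dy$. Hence $\int\xi(y(x))d_\varphi\,dx=\det P\int\xi$. Expanding $\xi(y(x))$ around $x$, we get
\[
\int h\,\xi+\int d_\varphi\,\nabla\xi\cdot P^{-1}\nabla\tilde\varphi=O(\delta\eps\|\xi\|_{C^2}).
\]
Replacing $d_\varphi$ by $\det P$ in the second integral costs $C\delta\|h\|_{L^1}\|\xi\|_{C^1}$. This proves \eqref{eq:lin1}. Then \eqref{eq:lin2} follows from \eqref{eq:abs} and \eqref{eq:lin1} with $\xi$ a cutoff.
\end{proof}

\subsection{The total change of shape}
\begin{proposition}\label{prop:quad}
There are $\tau,\eta_1>0$, depending only on $n,\lambda,\gamma$, with the following property. Let $\eta\le\eta_1$, and suppose that all integers $k$ with $k_1\le k\le k_2$ are $\eta$-quadratic. Then $\|T_{t_{k_1}}^{-1}T_{t_k}\|\le C$ for these $k$. If $k_2=\infty$, then $r^{-2}(u,v)(rx)$ converges to a quadratic pair as $r\to0$.
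\end{proposition}
\begin{proof}
We choose $\tau$ in Step 2, and $\eta_1$ afterwards.

\medskip
\noindent\emph{Step 1: Choosing the approximating pairs.}
Define the averaged Hessian
\[
\Pi_{P,t}\varphi=\int D^2\varphi\;\zeta_{P,t}\,dx,\qquad \zeta_{P,t}(x)=t^{-n/2}\sqrt{\det P}\;\zeta(Px\cdot x/t).
\]
This construction commutes with changes of frame. Let $P_k^\circ,Q_k^\circ$ be the matrices given by the hypothesis, and start with $P_{k_1}=P^\circ_{k_1}$ and $Q_{k_1}=Q^\circ_{k_1}$. Let $P_{k+1}$ be the positive multiple of $\Pi_{P_k,t_{k+1}}u$ with determinant $a$. Let $Q_{k+1}$ be the positive multiple of $\Pi_{Q_k,t_{k+1}}v$ with determinant $b$.

We claim that in frame $k$,
\begin{equation}\label{eq:close}
|P_k-P_k^\circ|+|Q_k-Q_k^\circ|\le C\eta,\qquad |P_{k+1}-P_k|+|Q_{k+1}-Q_k|\le C_\tau\eta.
\end{equation}
Assume the first bound for $k$. Then $u$ is close to both forms $P_k$ and $P^\circ_{k+1}$ near the origin, so $|P_k-P^\circ_{k+1}|\le C_\tau\eta$ by \eqref{eq:T}. For small $\eta$, we therefore have $(2C_0)^{-1}I\le P_k\le2C_0I$ in frame $k+1$. In that frame, integration by parts gives $\Pi_{P_k,1}u=P^\circ_{k+1}+O(\eta)$, with a constant independent of $\tau$. The same argument applies to $v$, and the claim follows by induction.

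Let $E_k=\{P_kx\cdot x<100C_0^2\,t_k\}$. Define
\[
\mu_k=\frac{|\Lambda\cap E_k|}{|E_k|},\qquad\kappa_k=\sup_{E_k}(|f-a|+|g-b|),
\]
\[
\eps_k=\frac1{t_k|E_k|}\inf_{\ell,\ell'}\int_{E_k}|u-\tfrac12P_kx\cdot x-\ell|+|v-\tfrac12Q_kx\cdot x-\ell'|,
\]
where $\ell,\ell'$ are affine. These quantities do not depend on the frame. Also $\eps_k\le C\eta$ and $\sum\kappa_k\le C_\tau$.

In Steps 2 and 3 we fix $k<k_2$, work in frame $k$, and write $P,Q,E$ for $P_k,Q_k,E_k$. Let $\tilde u,\tilde v$ be the two differences that realize $\eps_k$. They are $O(\eta)$ in $C^1(E)$. So Lemma \ref{lem:lin} applies to them with $\delta=C\eta$, and by \eqref{eq:dens}, $h=m\chi+O(\kappa_k)$ for $u$ and $h=-m\chi+O(\kappa_k)$ for $v$. The sets $\{Px\cdot x\le1\}$ and $\{Qx\cdot x\le1\}$ lie in $\frac14E$.

\medskip
\noindent\emph{Step 2: Decay of the excess.}
Put $s_k=\eta\eps_k+\mu_k+\kappa_k$. Subtract from $\tilde u$ the potential of $1_{\frac14E}\cL_P\tilde u$. By \eqref{eq:lin2}, we obtain a function $\phi$ with
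\[
\cL_P\phi=0\ \text{ in }\tfrac14E,\qquad\|\tilde u-\phi\|_{L^1(E)}\le Cs_k,\qquad \|\phi\|_{L^1(E)}\le C(\eps_k+s_k).
\]
By the mean value property, $\Pi_{P,\tau}u=P+D^2\phi(0)+O_\tau(s_k)$. Since $\cL_P\phi(0)=0$ and $(\eps_k+s_k)^2\le Cs_k$, the determinant of this matrix is $a+O_\tau(s_k)$. Hence
\begin{equation}\label{eq:step}
P_{k+1}=P+D^2\phi(0)+O_\tau(s_k).
\end{equation}
The same holds for $v$. Expanding $\phi$ to second order at the origin gives $\eps_{k+1}\le C\sqrt\tau\,\eps_k+C_\tau s_k$.

Fix $\tau$ so that $C\sqrt\tau\le\frac14$ and $400C_0^2\tau\le1$. From now on, constants may depend on $\tau$. For small $\eta$, we have $E_{k+1}\subset\{Px\cdot x<\frac12\}$ and
\begin{equation}\label{eq:decay}
\eps_{k+1}\le\tfrac12\eps_k+C(\mu_k+\kappa_k).
\end{equation}

\medskip
\noindent\emph{Step 3: A quantity that decreases with the contact density.}
Define
\[
\hat P_k=\Pi_{P_k,t_k}u,\quad\hat Q_k=\Pi_{Q_k,t_k}v,\quad J_k=\tr(\hat P_k^{-1}\hat Q_k),\quad z_k=t_k^{-n/2}\int_\Lambda\zeta(P_kx\cdot x/t_k)\,dx.
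\]
The numbers $J_k$ and $z_k$ are bounded and do not depend on the frame. Let $\mathcal E$ denote any term bounded by
\[
C\eta(\eps_k+\eps_{k+1}+\mu_k)+C\kappa_k.
\]

Let $\psi$ be the smooth function on $[0,\infty)$ that vanishes on $[1,\infty)$ and solves $\Delta[\psi(|x|^2)]=\zeta_{I,\tau}-\zeta_{I,1}$, that is,
\begin{equation}\label{eq:psi}
2n\psi'(s)+4s\psi''(s)=\tau^{-n/2}\zeta(s/\tau)-\zeta(s).
\end{equation}
By the divergence theorem, $\psi'\ge0$, and $\psi'\ge c$ on $[0,\frac12]$. Put $\Psi_P=\sqrt{\det P}\,\psi(Px\cdot x)$, so that $\cL_P\Psi_P=a(\zeta_{P,\tau}-\zeta_{P,1})$. Integration by parts and \eqref{eq:lin1} give
\[
\Pi_{P,\tau}u-\Pi_{P,1}u=\frac1a\int\cL_P\tilde u\;D^2\Psi_P=\frac ma\int_\Lambda D^2\Psi_P+\mathcal E.
\]
The operator $\Pi_{P_{k+1},\tau}-\Pi_{P,\tau}$ annihilates quadratic polynomials. So by \eqref{eq:close}, its value on $u$ is $O(\eta\eps_{k+1})$. Arguing in the same way for $v$, we obtain
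\[
\hat P_{k+1}-\hat P_k=\frac ma\int_\Lambda D^2\Psi_P+\mathcal E,\qquad\hat Q_{k+1}-\hat Q_k=-\frac mb\int_\Lambda D^2\Psi_Q+\mathcal E.
\]
The four matrices on the left are within $C\eta$ of $P$ or $Q$. Therefore
\[
J_{k+1}-J_k=-\frac mb\int_\Lambda\tr(P^{-1}D^2\Psi_Q)-\frac ma\int_\Lambda\tr(P^{-1}D^2\Psi_P\,P^{-1}Q)+\mathcal E.
\]

On $\Lambda$ we have $\nabla u=\nabla v$, so $|Px-Qx|\le C\eta$ on $\Lambda\cap E$. Also $D^2\Psi_P=\sqrt a\,(2\psi'P+4\psi''Px\otimes Px)$, and similarly for $Q$. Write $s=Px\cdot x$ and $J=\tr(P^{-1}Q)$. Up to $O(\eta)$, the two integrands equal $\sqrt b$ and $\sqrt a$ times $2J\psi'(s)+4s\psi''(s)$, respectively. With $m'=m(a^{-1/2}+b^{-1/2})$, equation \eqref{eq:psi} gives
\[
J_{k+1}-J_k=-2m'(J-n)\int_\Lambda\psi'(s)\,dx-m'(z_{k+1}-z_k)+\mathcal E.
\]
Here we used \eqref{eq:close} to replace $P$ by $P_{k+1}$ in $z_{k+1}$. By the arithmetic-geometric mean inequality, $J\ge n(b/a)^{1/n}\ge n+c$. Hence
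\begin{equation}\label{eq:lyap}
c\,\mu_{k+1}\le(J_k+m'z_k)-(J_{k+1}+m'z_{k+1})+\mathcal E.
\end{equation}

\medskip
\noindent\emph{Step 4: Summation.}
Sum \eqref{eq:decay} and \eqref{eq:lyap} over any finite range starting at $k_1$. This gives
\[
\sum\eps_k\le C+C\sum\mu_k,\qquad\sum\mu_k\le C+C\eta\sum(\eps_k+\mu_k).
\]
For $\eta$ small, $\sum(\eps_k+\mu_k)\le C$. By \eqref{eq:step} and \eqref{eq:close},
\[
e^{-C\omega_k}P_k\le P_{k+1}\le e^{C\omega_k}P_k,\qquad\omega_k=\eps_k+\mu_k+\kappa_k,
\]
and likewise for $Q_k$. Thus $cP_{k_1}\le P_k\le CP_{k_1}$. Since $P_k$ is comparable to $I$ in frame $k$, the first assertion follows. If $k_2=\infty$, then $P_k$ and $Q_k$ converge and $\eps_k\to0$. Since $u,v\ge0$ vanish at the origin, the second assertion follows.
\end{proof}

\section{Estimates near half-space pairs}\label{sec:half}
Here we show that a solution close to a half-space pair has a second order expansion of the same type. In this section, constants may also depend on a bound $L$ for $|D^2H|$. Note that $cI\le D^2K^\pm\le CI$.

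\subsection{A local maximum principle}
\begin{lemma}\label{lem:max}
There are $\delta,r_0>0$ with the following property. Let $K$ be a half-space pair with $|\ell(0)|\le\delta$. Let $(u,v)$ be a solution in $B_1$ that is $\delta$-close to $K$ in $C^1(B_1)$, with $|f-a|+|g-b|\le\kappa\le\delta$. Then
\[
\sup_{B_{r_0}}\big(|u-K^-|+|v-K^+|\big)\le C\big(\|u-K^-\|_{L^2(B_1)}+\|v-K^+\|_{L^2(B_1)}+\kappa\big).
\]
\end{lemma}
\begin{proof}
Let $\Xi=\max(u-K^-,v-K^+)$. There are three cases at a given point.
\begin{itemize}
\item If $u-K^->v-K^+$, then $K^-<K^+$, so $d_{K^-}=a\le d_u+\kappa$.
\item If $u-K^-<v-K^+$, then $u<v$, so $d_{K^+}\le b\le d_v+\kappa$.
\item If they are equal, then $u=v$ exactly when $K^-=K^+$, so $d_{K^-}\le d_u+\kappa$ a.e.
\end{itemize}
By the arithmetic-geometric mean inequality, at almost every point we have $\tr((D^2K^\pm)^{-1}D^2\Xi)\ge-C\kappa$ for one choice of sign. The function $\Xi$ is semiconvex. By Jensen's lemma \cite[Lemma A.3]{CIL}, it is a viscosity subsolution of the corresponding Pucci inequality. The local maximum principle \cite[Theorem 4.8]{CC} gives
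\[
\sup_{B_{1/2}}\Xi\le C(\|\Xi^+\|_{L^2(B_1)}+\kappa).
\]

For the lower bound we use Legendre transforms. We may assume $\nabla H(0)=0$. For small $\delta$, the gradient images of $B_{1/2}$ under $u,v,K^\pm$ contain a fixed ball $B_{r_1}$. There $v^*\le u^*$, with equality exactly on $\nabla u(\Lambda)$. Up to $O(\kappa)$, the densities of $v^*$ and $u^*$ are $1/b$ and $1/a$ off this set, and $1/\bar a$ on it. The same holds for $(K^+)^*\le(K^-)^*$. The argument above used only the order of the three densities, so it applies to
\[
\max\big(u^*-(K^-)^*,\ v^*-(K^+)^*\big).
\]
Finally, the definition of the Legendre transform gives
\[
(u^*-(K^-)^*)(\nabla u(x))\le(K^--u)(x)\le(u^*-(K^-)^*)(\nabla K^-(x)),
\]
and likewise for $v$. The left inequality and the bound on $d_u$ control the $L^2(B_{r_1})$ norm of the positive part of $u^*-(K^-)^*$. The right inequality then bounds $K^--u$ in a small ball $B_{r_0}$. The same holds for $K^+-v$.
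\end{proof}

\subsection{Improvement of the approximation}
\begin{lemma}\label{lem:improve}
There are $\rho,\eps_0\in(0,1)$ with the following property. Let $(u,v)$ be a solution in $B_1$ with $0\in\Gamma$, and let $K$ be a half-space pair. Suppose that for some $\eps\le\eps_0$,
\[
|u-K^-|+|v-K^+|\le\eps,\qquad|f-a|+|g-b|\le\eps_0\eps\qquad\text{in }B_1.
\]
Then $|\ell(0)|\le1$, and there is a half-space pair $\bar K$ such that the coefficients of $\bar H-H$ and $\bar\ell-\ell$ are at most $C\eps$ and
\[
|u-\bar K^-|+|v-\bar K^+|\le\rho^{5/2}\eps\qquad\text{in }B_\rho.
\]
\end{lemma}
\begin{proof}
Consider sequences $(u_j,v_j)$, $K_j$ with $\eps_j\to0$ and $\kappa_j:=\sup(|f_j-a_j|+|g_j-b_j|)=o(\eps_j)$. It suffices to show, for each fixed small $\rho$ and along a subsequence, that the conclusion holds with $C\rho^3\eps_j$ in place of $\rho^{5/2}\eps_j$, where $C$ is independent of $\rho$. We may assume that $a_j,b_j$ converge, and we drop their index.

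Since $u_j(0)=v_j(0)$, we have $\limsup\ell_j(0)\le0$. Since $0$ is a free boundary point, Lemma \ref{lem:nondeg} gives $\liminf\ell_j(0)\ge0$. Thus $\ell_j(0)\to0$. We now make a bounded volume preserving affine change of variables whose translation part tends to zero, subtract an affine function, and dilate by a fixed factor. In this way we may assume that
\[
H=\tfrac12|x'|^2+\tfrac{\bar a}2x_n^2,\qquad\ell=x_n,
\]
and that $\tilde u_j=(u_j-K^-)/\eps_j$ and $\tilde v_j=(v_j-K^+)/\eps_j$ are bounded by $C$ in $B_1$. By Lemma \ref{lem:nondeg}, $\chi_j$ is eventually equal to $\chi_K:=1_{\{x_n\le0\}}$ on compact subsets of $B_1\cap\{x_n\ne0\}$.

\medskip
\noindent\emph{Step 1: An energy bound.}
Let $\omega\in C_c^\infty(B_{3/4})$ be a cutoff equal to $1$ on $B_{1/2}$. For smooth convex functions $\varphi$ and $F$ with $D^2F\ge cI$, we have
\[
d_\varphi-d_F=\dv(\bar A\nabla(\varphi-F)),\qquad\bar A=\int_0^1\cof\big((1-s)D^2F+sD^2\varphi\big)\,ds\ge cI.
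\]
Moreover $\tr\bar A\le\det(I+D^2\varphi+D^2F)$, and the integral of the right side is controlled by the Lipschitz norms of $\varphi$ and $F$. Testing with $\omega^2(\varphi-F)$ gives
\[
c\int\omega^2|\nabla(\varphi-F)|^2\le C\sup|\varphi-F|^2-\int\omega^2(\varphi-F)(d_\varphi-d_F).
\]
By mollification, this holds for $(\varphi,F)=(u_j,K^-)$ and for $(v_j,K^+)$. We add the two inequalities. By \eqref{eq:dens},
\begin{multline*}
(u_j-K^-)(d_{u_j}-d_{K^-})+(v_j-K^+)(d_{v_j}-d_{K^+})\\
=m\big[\chi_j(K^+-K^-)+\chi_K(v_j-u_j)\big]+O(\kappa_j\eps_j)\ge-C\kappa_j\eps_j.
\end{multline*}
Hence $\tilde u_j,\tilde v_j$ are bounded in $H^1(B_{1/2})$. Along a subsequence they converge to $\tilde u,\tilde v$, weakly in $H^1$ and strongly in $L^2$. We have $\tilde u=\tilde v$ on $\{x_n<0\}$.

\medskip
\noindent\emph{Step 2: The limit equations.}
The maps $y_j=(\nabla K^-)^{-1}\circ\nabla u_j$ converge locally uniformly to the identity and send $d_{u_j}dx$ to $d_{K^-}dy$. We can write $y_j-x=\eps_jB_j\nabla\tilde u_j$, where the matrices $B_j$ are uniformly bounded and converge a.e. to $(D^2K^-)^{-1}$. So for $\xi\in C_c^\infty(B_{1/2})$,
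\[
\frac1{\eps_j}\int\xi\,(d_{u_j}-d_{K^-})=-\int\frac{\xi(y_j)-\xi}{\eps_j}\,d_{u_j}\longrightarrow-\int\cof(D^2K^-)\nabla\tilde u\cdot\nabla\xi.
\]
The same holds for $v_j$ and $K^+$. If $\xi$ is supported in $\{x_n>0\}$, each left side tends to zero. For every $\xi$, their sum tends to zero. Since $\cof D^2K^\pm=\operatorname{diag}(d_{K^\pm},\dots,d_{K^\pm},1)$, we obtain
\begin{equation}\label{eq:limit}
\begin{gathered}
\bar a\Delta'\tilde u+\tilde u_{nn}=0\ \text{ in }\{x_n<0\},\qquad a\Delta'\tilde u+\tilde u_{nn}=b\Delta'\tilde v+\tilde v_{nn}=0\ \text{ in }\{x_n>0\},\\
\tilde u_n(x',0^+)+\tilde v_n(x',0^+)=2\tilde u_n(x',0^-),
\end{gathered}
\end{equation}
the last condition in the weak sense.

For $s>0$, the functions
\[
W_0=\tilde u(x',-s/\sqrt{\bar a}),\qquad W_1=\tilde u(x',s/\sqrt a),\qquad W_2=\tilde v(x',s/\sqrt b)
\]
are harmonic in $(x',s)$. Their differences vanish on $\{s=0\}$, and $2\sqrt{\bar a}\,W_0+\sqrt a\,W_1+\sqrt b\,W_2$ has zero normal derivative there. By odd and even reflection, all three are smooth up to $\{s=0\}$, with derivatives of order at most three bounded by $C$ near the origin.

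\medskip
\noindent\emph{Step 3: The new pair.}
Let $\dot H$ be the second order Taylor polynomial of $\tilde u|_{\{x_n\le0\}}$ at $0$. On $\{x_n\ge0\}$, the Taylor polynomials of $\tilde u$ and $\tilde v$ have the form $\dot H-mx_n\dot\ell$ and $\dot H+mx_n\dot\ell'$, with $\dot\ell,\dot\ell'$ affine. By \eqref{eq:limit}, $\dot\ell=\dot\ell'$ on $\{x_n=0\}$ and
\[
\bar a\Delta'\dot H+\dot H_{nn}=0,\qquad\Delta'\dot H+2\dot\ell_n=0=\Delta'\dot H+2\dot\ell'_n.
\]
So $\dot\ell=\dot\ell'$. These equations are exactly the linearizations of the two constraints in \eqref{eq:half}. Hence, after multiplication by factors $1+o(\eps_j)$, the functions $H+\eps_j\dot H$ and $x_n+\eps_j\dot\ell$ define a half-space pair $\bar K_j$. It satisfies
\[
\bar K_j^\pm=K^\pm+\eps_j(\dot H\pm m\,x_n^+\dot\ell)+o(\eps_j)
\]
uniformly in $B_1$. Thus the $L^2$ averages of $u_j-\bar K_j^-$ and $v_j-\bar K_j^+$ over $B_{\rho/r_0}$ are at most $(C\rho^3+o(1))\eps_j$. Lemma \ref{lem:max}, rescaled to this ball, gives the same bound pointwise in $B_\rho$.
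\end{proof}

\begin{proposition}\label{prop:half}
There is $\eps_1>0$ with the following property. Let $(u,v)$ be a solution in $B_1$ with $0\in\Gamma$, $f(0)=a$, $g(0)=b$ and $[f]_{C^\gamma}+[g]_{C^\gamma}\le\eps_1^2$. Suppose that $|u-K^-|+|v-K^+|\le\eps_1$ in $B_1$ for a half-space pair with $|D^2H|\le L-1$. Then there is a half-space pair $K_\infty$ with $|D^2H_\infty|\le L$ and $\ell_\infty(0)=0$ such that
\[
|u-K_\infty^-|+|v-K_\infty^+|\le C|x|^{2+\sigma}\quad\text{in }B_1,\qquad\sigma=\min(\gamma,\tfrac12).
\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:improve} successively to $\rho^{-2i}(u,v)(\rho^ix)$ with $\eps=\eps_1\rho^{\sigma i}$. For small $\eps_1$, the hypothesis on $f,g$ holds at each step, and $|D^2H|$ stays below $L$. We obtain pairs $K_i$ that approximate $(u,v)$ within $\eps_1\rho^{(2+\sigma)i}$ in $B_{\rho^i}$, with $|\ell_i(0)|\le\rho^i$. By the bounds on the coefficients, they converge to a pair $K_\infty$, and $|K^\pm_i-K^\pm_\infty|\le C\rho^{(2+\sigma)i}$ in $B_{\rho^i}$.
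\end{proof}

\section{Upper bound for the second derivatives}\label{sec:final}
We now combine the preceding sections. The main step is the following pointwise estimate.

\begin{proposition}\label{prop:point}
Every normalized solution satisfies $c|x|^2\le u\le v\le C|x|^2$ in $B_c$. Moreover, $r^{-2}(u,v)(rx)$ converges as $r\to0$ to a quadratic pair or a homogeneous half-space pair.
\end{proposition}
\begin{proof}
Take $\tau,\eta_1$ from Proposition \ref{prop:quad} and $\eps_1$ from Proposition \ref{prop:half} with $L=C_0+1$. Put $\eta=\min(\eta_1,\eps_1/2)$. Choose $k_0\le C$ so that the H\"older seminorms of the densities in frame $k$ add up to at most $\eps_1^2$ for $k\ge k_0$. Let $k_*$ be the first $\eta$-flat integer $k\ge k_0$, and let $k_*=\infty$ if there is none.

By Proposition \ref{prop:good}, all but $N+k_0$ of the integers $k<k_*$ are $\eta$-quadratic. These form at most $N+k_0+1$ runs of consecutive integers. Apply Proposition \ref{prop:quad} on each run and \eqref{eq:T} on each remaining step. This gives $\|T_{t_k}\|\le C$ for all finite $k\le k_*$. The inverses are bounded as well, since $\det T_{t_k}=1$. By Lemma \ref{lem:compact},
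\[
B_{c\sqrt t}\subset\{v<t\}\subset\{u<t\}\subset B_{C\sqrt t}\qquad\text{for }t_{k_*}\le t\le1.
\]

If $k_*=\infty$, this holds for all $t\in(0,1]$, and the limit exists by the last assertion of Proposition \ref{prop:quad}. If $k_*<\infty$, apply Proposition \ref{prop:half} in frame $k_*$. The pair $K_\infty$ is homogeneous, because $u(0)=0$ and $\nabla u(0)=0$. The expansion gives the limit, and it extends the inclusions to $t<t_{k_*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here constants may depend on all the quantities in the statement. Let $x_0\in\Gamma$ be close to $U'$, with tangent plane $\ell_{x_0}$. For a fixed small height, the section of $u$ at $x_0$ is compactly contained in $U''$ and has small diameter. After subtracting $\ell_{x_0}$ and rescaling by a bounded affine map, we obtain a normalized solution. Proposition \ref{prop:point} gives
\begin{equation}\label{eq:growth}
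c|x-x_0|^2\le u-\ell_{x_0}\le v-\ell_{x_0}\le C|x-x_0|^2\qquad\text{in }B_c(x_0).
\end{equation}
In particular, $|D^2u|+|D^2v|\le C$ at almost every point of $\Gamma\cap U'$.

Now let $x\in U'\setminus\Gamma$ and $r=\operatorname{dist}(x,\Gamma)$. In $B_r(x)\cap U$, each of $d_u,d_v$ equals one of $f$, $g$, $\frac12(f+g)$, so it is H\"older continuous. If $r\ge c$, then (B) bounds $D^2u(x)$ and $D^2v(x)$. If $r$ is small, let $x_0\in\Gamma$ be a nearest point and consider
\[
r^{-2}(u-\ell_{x_0})(x_0+r\,\cdot),\qquad r^{-2}(v-\ell_{x_0})(x_0+r\,\cdot).
\]
By \eqref{eq:growth}, each has a section of bounded height and diameter that contains $B_3$. So (B) again bounds the Hessians at $x$. Since $u,v\in W^{2,1}_{loc}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fb}]
The existence and form of the limit follow from Proposition \ref{prop:point}. In the quadratic case, $P\le Q$ because $u\le v$.

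Suppose that the limit at $x_0$ is a half-space pair. Then Proposition \ref{prop:half} applies at one fixed small scale around every $y\in\Gamma$ near $x_0$. It gives vectors $z_y$ with $c\le|z_y|\le C$ such that
\[
\big|(v-u)(x)-\big((z_y\cdot(x-y))^+\big)^2\big|\le C|x-y|^{2+\sigma}.
\]
Comparing the expansions at two points gives $|z_y-z_{y'}|\le C|y-y'|^{\sigma/2}$. The expansion also shows that $u<v$ where $z_y\cdot(x-y)>C|x-y|^{1+\sigma/2}$.

By Theorem \ref{thm:main} and the lower bound on $d_u$, we have $D^2u\ge cI$. So Lemma \ref{lem:nondeg} gives $\sup_{B_s(x)}(v-u)\ge cs^2$ whenever $u(x)<v(x)$. Hence $u=v$ where $z_y\cdot(x-y)<-C|x-y|^{1+\sigma/2}$. Therefore $\Gamma$ is a $C^{1,\sigma/2}$ graph near $x_0$.
\end{proof}

\appendix
\section{Equality in the Brascamp--Lieb inequality}
We need the variance inequality of \cite{BL}, with its equality case, for potentials that are not $C^2$. We follow the standard proof by Bochner's formula, as in \cite{CFM}.

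\begin{lemma}\label{lem:BL}
Let $\varphi$ be strictly convex on $\R^n$ and homogeneous of degree two, with $\lambda\le M\varphi\le\lambda^{-1}$. Let $\nu=d_\varphi e^{-\varphi}dx$, and let $z\in\R^n$ satisfy $\int\varphi_z\,d\nu=0$. Then
\[
\int\varphi_z^2\,d\nu\le\int\varphi_{zz}\,d\nu,
\]
and equality implies that $\varphi_z$ is linear.
\end{lemma}
\begin{proof}
Let $V=\varphi^*$ and $F(p)=z\cdot p$. By homogeneity, $V(\nabla\varphi)=\varphi$. So in the variable $p=\nabla\varphi(x)$, the claim reads
\[
\int F^2e^{-V}dp\le\int(D^2V)^{-1}z\cdot z\;e^{-V}dp,\qquad\text{given that }\int Fe^{-V}dp=0.
\]
Let $V_\delta\ge V$ be the mollification of $V$, and put $\nu_\delta=e^{-V_\delta}dp$. Matrix inversion is convex, so $(D^2V_\delta)^{-1}$ is at most the mollification of $(D^2V)^{-1}$. The latter matrix is locally integrable and homogeneous of degree zero. Hence
\begin{equation}\label{eq:limsup}
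\limsup_{\delta\to0}\int(D^2V_\delta)^{-1}z\cdot z\,d\nu_\delta\le\int(D^2V)^{-1}z\cdot z\;e^{-V}dp.
\end{equation}

Let $\mathcal A=\Delta-\nabla V_\delta\cdot\nabla$, and let $F_\delta$ be $F$ minus its $\nu_\delta$-mean. The space $\mathcal A(C_c^\infty)$ is dense among the functions in $L^2(\nu_\delta)$ with mean zero. Indeed, a function orthogonal to it is $\mathcal A$-harmonic, hence constant by a cutoff argument. Choose $\xi_\delta\in C_c^\infty$ with $\int(\mathcal A\xi_\delta+F_\delta)^2d\nu_\delta\le\delta$. Bochner's formula is
\[
\int(\mathcal A\xi)^2d\nu_\delta=\int\big(|D^2\xi|^2+D^2V_\delta\nabla\xi\cdot\nabla\xi\big)\,d\nu_\delta.
\]
Expanding the square, we get
\begin{align*}
\int\big(F_\delta^2+|D^2\xi_\delta|^2\big)\,d\nu_\delta&\le\delta+\int\big(2z\cdot\nabla\xi_\delta-D^2V_\delta\nabla\xi_\delta\cdot\nabla\xi_\delta\big)\,d\nu_\delta\\
&\le\delta+\int(D^2V_\delta)^{-1}z\cdot z\,d\nu_\delta.
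\end{align*}
Together with \eqref{eq:limsup}, this proves the inequality.

If equality holds, then $D^2\xi_\delta\to0$ in $L^2(B_1)$. By Poincar\'e's inequality, $\nabla\xi_\delta-w_\delta\to0$ in $L^2(B_1)$ for some constant vectors $w_\delta$. Since $\mathcal A\xi_\delta+F_\delta\to0$, it follows that $w_\delta\cdot\nabla V_\delta\to F$ in $L^2(B_1)$. The set $\nabla V(B_1)$ is open, so the $w_\delta$ are bounded. Thus $F=w\cdot\nabla V$ in $B_1$ for some $w$, and then everywhere by homogeneity. This says that $\varphi_z(x)=w\cdot x$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976).
\bibitem{C1} L. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990).
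\bibitem{C2} L. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. 131 (1990).
\bibitem{C3} L. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. 44 (1991).
\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc., 1995.
\bibitem{CDS} L. Caffarelli, D. De Silva and O. Savin, \emph{The two membranes problem for different operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).
\bibitem{CDV} L. Caffarelli, L. Duque and H. Vivas, \emph{The two membranes problem for fully nonlinear operators}, arXiv:1708.09420.
\bibitem{CT} T. C. Collins and F. Tong, \emph{Boundary regularity of optimal transport maps on convex domains}, arXiv:2507.05395.
\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. 214 (2004).
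\bibitem{CIL} M. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).
\bibitem{DF} G. De Philippis and A. Figalli, \emph{$W^{2,1}$ regularity for solutions of the Monge--Amp\`ere equation}, Invent. Math. 192 (2013).
\bibitem{DFS} G. De Philippis, A. Figalli and O. Savin, \emph{A note on interior $W^{2,1+\eps}$ estimates for the Monge--Amp\`ere equation}, Math. Ann. 357 (2013).
\bibitem{DS} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011).
\bibitem{Fig} A. Figalli, \emph{The Monge--Amp\`ere equation and its applications}, Eur. Math. Soc., 2017.
\bibitem{GO} M. Goldman and F. Otto, \emph{A variational proof of partial regularity for optimal transportation maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem{IM} M. N. Ivaki and E. Milman, \emph{Uniqueness of solutions to a class of isotropic curvature problems}, Adv. Math. 435 (2023).
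\bibitem{JMSTX} T. Jin, C. Mooney, A. Sen, X. Tu and J. Xiong, \emph{Monotonicity, regularity and classification for the Monge--Amp\`ere obstacle problem}, arXiv:2611.29855.
\bibitem{KMW} Y.-H. Kim, R. J. McCann and M. Warren, \emph{Pseudo-Riemannian geometry calibrates optimal transportation}, Math. Res. Lett. 17 (2010).
\bibitem{Lee} K.-A. Lee, \emph{The obstacle problem for Monge--Amp\`ere equation}, Comm. Partial Differential Equations 26 (2001).
\bibitem{Mon} R. Monneau, \emph{On the number of singularities for the obstacle problem in two dimensions}, J. Geom. Anal. 13 (2003).
\bibitem{SY} O. Savin and H. Yu, \emph{On the multiple membranes problem}, J. Funct. Anal. 277 (2019).
\bibitem{Sil} L. Silvestre, \emph{The two membranes problem}, Comm. Partial Differential Equations 30 (2005).
\bibitem{VC} G. Vergara-Caffarelli, \emph{Regolarit\`a di un problema di disequazioni variazionali relativo a due membrane}, Atti Accad. Naz. Lincei Rend. 50 (1971).
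\bibitem{Wang} X.-J. Wang, \emph{Some counterexamples to the regularity of Monge--Amp\`ere equations}, Proc. Amer. Math. Soc. 123 (1995).
\bibitem{WZ} Z. Wang and X. Zhou, \emph{Improved $C^{1,1}$ regularity for multiple membranes problem}, arXiv preprint, 2023.
\bibitem{Weiss} G. S. Weiss, \emph{A homogeneity improvement approach to the obstacle problem}, Invent. Math. 138 (1999).
\bibitem{Yuan} Y. Yuan, \emph{A monotonicity approach to Pogorelov's Hessian estimates for Monge--Amp\`ere equation}, Math. Eng. 5 (2023).
\end{thebibliography}

\end{document}
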